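\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Character sums over moving intervals of polynomial length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Probability Result}
\newtheorem{numb}{Number Theory Result}
\newtheorem{claim}{Claim}

\begin{document}

\begin{abstract}
Let $\chi$ be a non-principal character modulo a prime $q$, and let $X$ be a uniformly random residue. The known central limit theorems for $H^{-1/2}\sum_{X<n\le X+H}\chi(n)$ require $H$ or $q/H$ to be $q^{o(1)}$, and Harper has asked what happens in between. We prove that the sum is Gaussian once it is averaged over $\log H$ in a window whose length tends to infinity, however slowly. This holds for every character when $H\le q^{1/4}$, and for almost all characters at all lengths. Without averaging, we show on the same ranges that the sum has order exactly $\sqrt H$ for almost all $X$.

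The proofs use a martingale across scales, and no moment beyond the fourth. We also show that Weil's bound alone can neither remove the averaging nor improve the exponent $1/4$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $q$ is a large prime, $\chi$ is a non-principal Dirichlet character mod $q$, and $X$ is uniformly distributed on $\Z/q\Z$. We study the random variable $S_{\chi,H}(X)$, where
$$ S_{\chi,H}(x):=\sum_{x<n\le x+H}\chi(n). $$
In limit statements one character is chosen for each $q$, either always the Legendre symbol or always non-real. We write $G$ for a standard real Gaussian in the first case, and for a standard complex Gaussian (so $\E|G|^2=1$) in the second.

Davenport and Erd\H{o}s~\cite{de} in the real case, and Lamzouri~\cite{lam} in the non-real case, proved that
\begin{equation}\label{clt}
\frac{S_{\chi,H}(X)}{\sqrt H}\stackrel{d}{\rightarrow}G
\end{equation}
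when $H\to\infty$ and $H=q^{o(1)}$. Harper~\cite{harper} examined the opposite end of the range. He found characters violating \eqref{clt} when $H=q/\log^Aq$, for any fixed $A>0$, and he proved \eqref{clt} for almost all characters when $q/H\to\infty$ and $q/H=q^{o(1)}$. This leaves out every length $H=q^\alpha$ with $0<\alpha<1$. Harper asked how the sums behave there, even for almost all characters, and tentatively proposed the following.

\begin{conj}[Harper]\label{hconj}
The convergence \eqref{clt} holds for every choice of non-principal characters, provided that $H\to\infty$ and $\log(q/H)/\log\log q\to\infty$.
\end{conj}

The gap comes from the method of moments. Weil's bound evaluates the $j$-th moment of $S_{\chi,H}(X)/\sqrt H$ with an error $O_j(H^{j/2}/\sqrt q)$, so at $H=q^\alpha$ it reaches only finitely many moments. Merely bounding all of them would give $\max_x|S_{\chi,H}(x)|\le H^{1/2}q^{o(1)}$, which is far beyond present knowledge.

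Later work has gone in other directions. Nosal~\cite{nosal} shortened the range of starting points when $H=q^{o(1)}$. Pandey, Wang and Xu~\cite{pwx} and Zhu and Zhang~\cite{zz} treated moving sums of random multiplicative functions. We know of no distributional limit theorem for characters inside the gap, with $X$ uniform mod $q$.

\subsection{Statement of results}
For $1\le H_1<H_2\le q$, put
$$ I_\chi(x;H_1,H_2):=\frac{1}{2\sqrt L}\int_{H_1}^{H_2}\frac{S_{\chi,H}(x)}{\sqrt H}\,\frac{dH}{H},\qquad L:=\log(H_2/H_1). $$
Our first result is a logarithmically averaged form of Conjecture~\ref{hconj} on a polynomial range. As in Tao's averaged form of the two-point Chowla conjecture~\cite{tao}, the ratio $H_2/H_1$ may grow as slowly as one likes.

\begin{thm}\label{t1}
Suppose that $1\le H_1<H_2\le q^{1/4}$ and $H_2/H_1\to\infty$ as $q\to\infty$. Then for the Legendre symbol, and for every choice of non-real characters $\chi$ mod $q$,
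$$ I_\chi(X;H_1,H_2)\stackrel{d}{\rightarrow}G . $$
\end{thm}

If a few characters are discarded then the lengths are unrestricted.

\begin{thm}\label{t2}
Suppose that $1\le H_1<H_2\le q$ and $H_2/H_1\to\infty$ as $q\to\infty$. There are sets $\mathcal G_q$ of non-real characters mod $q$, with $\#\mathcal G_q\ge q(1-O(L^{-1/2}))$, such that $I_\chi(X;H_1,H_2)\stackrel{d}{\rightarrow}G$ for every choice of $\chi\in\mathcal G_q$.
\end{thm}

For a single length $H$ we prove an anti-concentration bound. Let
$$ Q_\chi(H,r):=\sup_{z\in\C}\p\bigl(|S_{\chi,H}(X)-z|\le r\bigr). $$

\begin{thm}\label{t3}
Let $H\le q/2$ be a positive integer. The following hold with absolute implied constants.
\begin{enumerate}
\item[(a)] Put $B=\min\{H,q^{1/4}\}$. For every non-principal $\chi$ and $1\le r\le\sqrt B/2$,
$$ Q_\chi(H,r)\ll\bigl(\log(B/r^2)\bigr)^{-1/3}. $$
\item[(b)] For $1\le r\le\sqrt H/2$,
$$ \frac{1}{q-1}\sum_{\chi\text{ non-real}}Q_\chi(H,r)\ll\bigl(\log(H/r^2)\bigr)^{-1/3}. $$
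\end{enumerate}
\end{thm}

Thus when $H\to\infty$ and $H\le q^{1/4}$, no subsequential limit law of $S_{\chi,H}(X)/\sqrt H$ has an atom. Since $\E|S_{\chi,H}(X)|^2\le H$, we also get, for $H^{-1/2}\le\epsilon\le1/2$,
$$ \p\Bigl(\epsilon\sqrt H\le|S_{\chi,H}(X)|\le\sqrt H/\epsilon\Bigr)\ge1-O\bigl((\log1/\epsilon)^{-1/3}\bigr). $$
This holds for every character if $H\le q^{1/4}$, and on average over $\chi$ for all $H\le q/2$. The usual comparison of second and fourth moments gives the lower bound only with positive probability.

The only arithmetic input needed for Theorems~\ref{t1} and~\ref{t3}(a) is Weil's bound. Our last result marks the limits of that input. Call a family of functions $f=f_q:\Z/q\Z\to\{\pm1\}$ \emph{Weil-like} if, for each fixed $m\ge1$,
$$ \max_{h_1,\dots,h_m\text{ distinct}}\ \Bigl|\sum_{x\bmod q}f(x+h_1)\cdots f(x+h_m)\Bigr|\le q^{1/2+o(1)}. $$
The proofs of Theorems~\ref{t1} and~\ref{t3}(a) apply to any such family, with $q^{1/4-\epsilon}$ in place of $q^{1/4}$.

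\begin{thm}\label{t4}
\begin{enumerate}
\item[(a)] For each $0<\alpha<1$ there is a Weil-like family for which $S_{f,H}(X)/\sqrt H$, with $H=\lfloor q^\alpha\rfloor$, does not converge in distribution to $N(0,1)$.
\item[(b)] There is a Weil-like family with $|S_{f,H}(x)|\le2q^{1/8}\log q$ whenever $0\le x<x+H\le q/3$.
\end{enumerate}
\end{thm}

In part (b), if $1/4<\alpha<\beta<1$ then both $S_{f,q^\alpha}(X)/q^{\alpha/2}$ and $I_f(X;q^\alpha,q^\beta)$ are $o(1)$ with probability at least $1/3-o(1)$.

\vspace{12pt}
Here is the idea behind Theorems~\ref{t1} and~\ref{t2}. Moving $X$ by about $2^j$ does not change its distribution. It hardly affects sums much longer than $2^j$, and it completely renews sums much shorter than $2^j$. So if we add a random integer to $X$, and reveal its binary digits from the top down, then $I_\chi$ becomes a martingale with about $L$ steps of comparable size. The martingale property is exact and needs no arithmetic.

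To get a Gaussian limit we must then show that the sum of the squared steps is concentrated, and this is a fourth moment calculation. For a single character, Weil's bound handles it up to length $q^{1/4}$. On average over $\chi$ it can be done at all lengths, because the sum and product of two residues determine the pair.

Several ingredients have a history. Dyadic martingales were used in a similar way by Makarov~\cite{makarov} to study Bloch functions. The fact about sums and products underlies Ruzsa's Sidon set~\cite{ruzsa}. The proof of Theorem~\ref{t3} is in the spirit of the spreading argument of Nazarov, Nishry and Sodin~\cite{nns}, and Theorem~\ref{t4}(a) is a relative of the stationary counterexample of Bradley and Pruss~\cite{bp}. Gaussian laws for sums with the weight $n^{-1/2}$, which appears below, are also known for additive twists of a fixed automorphic form, by methods that rely on automorphy. See Nordentoft~\cite{nord} and Bettin, Drappeau and Lee~\cite{bdl}.

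\subsection{Discussion and open questions}
We do not prove Conjecture~\ref{hconj}, nor \eqref{clt} for any single length $H=q^\alpha$. That would need two further steps.
\begin{enumerate}
\item[(i)] Can the averaging in Theorem~\ref{t1} be removed? By Theorem~\ref{t4}(a), a proof must use more about $\chi$ than the size of its correlations.
\item[(ii)] Can the exponent $1/4$ be improved for every character? By Theorem~\ref{t4}(b) the same caveat applies. Claim~\ref{cl} below shows that suitable fourth moment estimates would suffice at any length.
\end{enumerate}
It would also be interesting to have Theorem~\ref{t2} for the Legendre symbol and almost all primes $q$.

\section{Tools for Theorems \ref{t1}, \ref{t2} and \ref{t3}}
A \emph{weight} is a function $w:\Z/q\Z\to\C$, taken to be real when $\chi$ is the Legendre symbol. With $e(t)=e^{2\pi it}$, we write
$$ Y_w(x):=\sum_hw(h)\chi(x+h),\qquad \widehat w(k):=\sum_hw(h)e(hk/q),\qquad \langle a,b\rangle:=\sum_ha(h)\overline{b(h)}. $$
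The norms $\|w\|_1$ and $\|w\|_2$ are with respect to counting measure, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. Expanding $\chi$ in additive characters gives
\begin{equation}\label{fourier}
Y_w(x)=\frac{1}{\tau(\overline\chi)}\sum_{k\ne0}\overline\chi(k)\widehat w(k)e(kx/q),
\end{equation}
where the Gauss sum $\tau(\overline\chi)$ has modulus $\sqrt q$. In particular
\begin{equation}\label{l2}
\E|Y_w(X)|^2\le\|w\|_2^2 .
\end{equation}

We use the following special case of the martingale central limit theorem.

\begin{prob}[see Theorem 2.3 of McLeish~\cite{mcleish}]\label{p1}
For each $q$, let $(\xi_j)$ be a finite real martingale difference sequence. If $\sum_j\E\xi_j^4\to0$, and $\sum_j\xi_j^2\to1$ in probability, then $\sum_j\xi_j\stackrel{d}{\rightarrow}N(0,1)$.
\end{prob}

To control sums of squares, given weights $a_1,\dots,a_n$ we define the random variable
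$$ D(a_1,\dots,a_n):=\Bigl|\sum_j|Y_{a_j}(X)|^2-\sum_j\|a_j\|_2^2\Bigr|+\mathbf 1_{\chi\text{ non-real}}\Bigl|\sum_jY_{a_j}(X)^2\Bigr| . $$
Let $\ell(z)=z$ if $\chi$ is real. Otherwise let $\ell(z)=\sqrt2\,\Re(\zeta z)$ for any $\zeta$ with $|\zeta|=1$, so that $\ell(z)^2=|z|^2+\Re(\zeta^2z^2)$. In both cases
\begin{equation}\label{proj}
\Bigl|\sum_j\ell(Y_{a_j}(X))^2-\sum_j\|a_j\|_2^2\Bigr|\le D(a_1,\dots,a_n).
\end{equation}

\begin{numb}\label{n1}
For every non-principal $\chi$ and all weights $a_1,\dots,a_n$,
$$ \E D(a_1,\dots,a_n)^2\ll\sum_{i,j}|\langle a_i,a_j\rangle|^2+\frac{1}{\sqrt q}\Bigl(\sum_j\|a_j\|_1^2\Bigr)^2 , $$
with an absolute implied constant.
\end{numb}

\begin{proof}[Proof of Number Theory Result \ref{n1}]
Let $\chi$ have order $d$, and let $(Z_h)_{h\bmod q}$ be independent uniformly random $d$-th roots of unity. Consider a product of at most four factors of the form $\chi(X+h)$ or $\overline\chi(X+h)=\chi((X+h)^{d-1})$. We compare it with the corresponding product of the $Z_h$ and $\overline{Z_h}$.

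If the total exponent of each $X+h$ is divisible by $d$, the two products have means $1+O(1/q)$ and $1$. Otherwise the second has mean zero, and the first has mean $O(q^{-1/2})$ by Weil's bound~\cite[Theorem 11.23]{ik}. That bound states that $|\sum_x\chi(g(x))|\le(m-1)\sqrt q$ if $g$ has $m$ distinct roots and is not a constant times a $d$-th power.

Now expand the square of each of the two terms in $D$. We may replace every $\chi(X+h)$ by $Z_h$, at a total cost $O(q^{-1/2}(\sum_j\|a_j\|_1^2)^2)$. The two terms then become the moduli of
$$ \sum_{h\ne h'}M(h,h')Z_h\overline{Z_{h'}}\qquad\text{and}\qquad\sum_{h,h'}M'(h,h')Z_hZ_{h'}, $$
where $M(h,h')=\sum_ja_j(h)\overline{a_j(h')}$ and $M'(h,h')=\sum_ja_j(h)a_j(h')$. The second sum occurs only when $d\ge3$. In each sum, monomials belonging to different unordered pairs $\{h,h'\}$ are orthogonal. So the mean squares are at most $2\sum|M(h,h')|^2$ and $2\sum|M'(h,h')|^2$. Finally,
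\begin{equation}\label{hs}
\sum_{h,h'}|M(h,h')|^2=\sum_{i,j}|\langle a_i,a_j\rangle|^2,\qquad\sum_{h,h'}|M'(h,h')|^2=\sum_{i,j}\langle a_i,a_j\rangle^2 ,
\end{equation}
which gives the result.
\end{proof}

After averaging over characters the second error term disappears.

\begin{numb}\label{n2}
If $\widehat{a_j}(0)=0$ for all $j$, then
$$ \frac{1}{q-1}\sum_{\chi\text{ non-real}}\E D(a_1,\dots,a_n)^2\ll\sum_{i,j}|\langle a_i,a_j\rangle|^2 . $$
\end{numb}

\begin{proof}[Proof of Number Theory Result \ref{n2}]
Define $M$ and $M'$ as before, but from the vectors $\widehat{a_j}/\sqrt q$. By Parseval's identity \eqref{hs} still holds. By \eqref{fourier}, the two terms in $D$ are the moduli of
$$ \sum_{k\ne l}M(k,l)\overline\chi(k/l)e\Bigl(\frac{(k-l)X}{q}\Bigr)\qquad\text{and}\qquad\sum_{k,l}M'(k,l)\overline\chi(kl)e\Bigl(\frac{(k+l)X}{q}\Bigr), $$
with $k,l$ running over non-zero residues. By positivity we may average the squares of these expressions over all $\chi$ mod $q$. The pair $(k/l,k-l)$ determines $(k,l)$ when $k\ne l$, and $(kl,k+l)$ determines $\{k,l\}$. So orthogonality in $\chi$ and $X$ bounds the two mean squares by $\sum|M(k,l)|^2$ and $2\sum|M'(k,l)|^2$.
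\end{proof}

The next result says that a stationary sequence with concentrated quadratic variation cannot spend much time near one level.

\begin{prob}\label{p2}
Let $(V_n)_{n\ge0}$ be a stationary sequence of real random variables, and let $B,C\ge1$. Suppose that for all positive integers $J,K$ with $JK\le B$,
\begin{equation}\label{qv}
\E\Bigl(\frac{1}{JK}\sum_{0\le i<K}(V_{(i+1)J}-V_{iJ})^2-1\Bigr)^2\le\frac CK .
\end{equation}
Then $\p(|V_0|\le r)\ll_C(\log(B/r^2))^{-1/3}$ for $1\le r\le\sqrt B/2$.
\end{prob}

\begin{proof}[Proof of Probability Result \ref{p2}]
Implied constants may depend on $C$. Taking $K=1$ in \eqref{qv} shows that $\E(V_n-V_0)^4\ll n^2$, and so $\E(V_n-V_0)^2\ll n$, for $n\le B$.

We may assume that $\Lambda=\log(B/r^2)$ is large. Put $R=\lceil\Lambda\rceil$ and $\rho_s=\lceil r\rceil R^{4s}$, and let $N$ be the largest integer with $\rho_N^2\le B$. Then $\Lambda/\log\Lambda\ll N\le R$. By the pigeonhole principle there is some $0\le s<N$ such that, with $\rho=\rho_s$,
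$$ \p(\rho<|V_0|\le\rho R^4)\le1/N . $$
Let $\mathcal A$ be the event $|V_0|\le\rho$. Take $J=\rho^2R^2$ and $K=R^2$, so that $JK\le B$. For $n\le JK$, stationarity and Chebyshev's inequality give
$$ \p(\mathcal A\cap\{|V_n|>\rho\})\le\frac1N+\p\bigl(|V_n-V_0|>\rho(R^4-1)\bigr)\ll\frac1N+\frac1{R^4}\ll\frac1N . $$

Hence for each $i<K$, the increment $\Delta_i=V_{(i+1)J}-V_{iJ}$ satisfies $|\Delta_i|\le2\rho$ on $\mathcal A$, outside an event of probability $O(1/N)$. Applying Cauchy--Schwarz on that event, we get
$$ \E\,\mathbf 1_{\mathcal A}\frac{\Delta_i^2}{J}\le\frac{4}{R^2}+O(N^{-1/2}). $$
On the other hand, \eqref{qv} shows that the mean of the left side over $i<K$ is at least $\p(\mathcal A)-\sqrt{C/K}$. Therefore $\p(|V_0|\le r)\le\p(\mathcal A)\ll N^{-1/2}\ll\Lambda^{-1/3}$.
\end{proof}

\section{Proof of Theorem \ref{t1}}
The first two subsections impose no restriction on the lengths, and will be used again for Theorem~\ref{t2}.

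\subsection{Reduction to a weight with spread spectrum}\label{red}
Partial summation gives
$$ \sum_{H_1<h\le H_2}\frac{\chi(x+h)}{\sqrt h}=\sqrt L\,I_\chi(x;H_1,H_2)+\frac{S_{\chi,H_2}(x)}{\sqrt{H_2}}-\frac{S_{\chi,H_1}(x)}{\sqrt{H_1}} . $$
By \eqref{l2} the last two terms have mean square at most $1$. So it suffices to treat the left side divided by $\sqrt L$.

For a weight $w$ with $\|w\|_2=1$, define
$$ \sigma_0:=\frac{|\widehat w(0)|^2}{q},\qquad \sigma_s:=\frac1q\sum_{2^{-s-1}<\|k/q\|\le2^{-s}}|\widehat w(k)|^2\quad(s\ge1),\qquad \delta(w):=\max_{s\ge0}\sigma_s . $$
Note that $\sum_s\sigma_s=1$.

Let $v(h)=h^{-1/2}$ for $A<h\le A'$, and $v(h)=0$ for the other $h\in\{1,\dots,q\}$, where $1\le A<A'\le q$. Then $\|v\|_2^2=\log(A'/A)+O(1)$ and $\widehat v(0)\ll\sqrt q$. For $k\ne0$ we have $\widehat v(k)\ll\|k/q\|^{-1/2}$, by estimating the terms $h\le\|k/q\|^{-1}$ trivially and the rest by partial summation. So when $A'/A$ is large,
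\begin{equation}\label{spread}
\delta(v/\|v\|_2)\ll\frac{1}{\log(A'/A)} .
\end{equation}

\subsection{A martingale across scales}\label{mart}
Fix a weight $w$ with $\|w\|_2=1$. Let $(U_nw)(h)=w(h-n)$, so that $Y_w(x+n)=Y_{U_nw}(x)$. Put $w_0=w$, and for $j\ge0$ put
$$ w_{j+1}:=\tfrac12(U_{2^j}w_j+w_j),\qquad d_j:=\tfrac12(U_{2^j}w_j-w_j). $$
Thus $w_j=2^{-j}\sum_{0\le n<2^j}U_nw$. The parallelogram law gives $\|w_j\|_2^2=\|w_{j+1}\|_2^2+\|d_j\|_2^2$, so for any $J\ge1$,
\begin{equation}\label{energy}
\sum_{0\le j<J}\|d_j\|_2^2=1-\|w_J\|_2^2 .
\end{equation}

We have $\widehat{d_j}(0)=0$. If $2^{-s-1}<\|k/q\|\le2^{-s}$, then
$$ |\widehat{d_j}(k)|=\frac{\sin^2(\pi2^jk/q)}{2^j|\sin(\pi k/q)|}\,|\widehat w(k)|\ll2^{-|j-s|}|\widehat w(k)| . $$
Hence, if $a_j$ is any translate of $d_j$ for each $j$, Parseval's identity gives
$$ |\langle a_i,a_j\rangle|\ll c_{ij}:=\sum_{s\ge1}2^{-|i-s|-|j-s|}\sigma_s . $$
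Since $c_{ij}\ll\delta(w)$ and $\sum_{i,j}c_{ij}\ll1$, we conclude that
\begin{equation}\label{gram}
\sum_{i,j}|\langle a_i,a_j\rangle|^2\ll\delta(w).
\end{equation}

Now let $\eta_0,\dots,\eta_{J-1}$ be independent uniform signs, independent of $X$, and set
$$ n_j:=\sum_{j<i<J}2^i\,\frac{1+\eta_i}{2}\quad(-1\le j<J),\qquad a_j:=U_{n_j}d_j\quad(0\le j<J). $$
Considering the two values of $\eta_j$, we see that $U_{n_{j-1}}w_j=U_{n_j}w_{j+1}+\eta_ja_j$. Summing this over $j$ gives
\begin{equation}\label{decomp}
Y_w(X+n_{-1})=Y_{w_J}(X)+\sum_{0\le j<J}\eta_jY_{a_j}(X).
\end{equation}
The left side has the same distribution as $Y_w(X)$. With expectations taken over both $X$ and the signs, define
$$ \mathcal E(\chi):=\E D(a_0,\dots,a_{J-1})^2+\sum_{0\le j<J}\E D(a_j)^2 . $$

\begin{claim}\label{cl}
Let $\chi$, $w$ and $J$ depend on $q$. If $\delta(w)$, $\|w_J\|_2$ and $\mathcal E(\chi)$ all tend to zero, then $Y_w(X)\stackrel{d}{\rightarrow}G$.
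\end{claim}

\begin{proof}[Proof of Claim \ref{cl}]
By \eqref{l2}, $Y_{w_J}(X)\to0$ in probability. Let $\ell$ be as in \eqref{proj}, and put $\xi_j=\eta_j\ell(Y_{a_j}(X))$. The factor $\ell(Y_{a_j}(X))$ depends only on $X$ and on the $\eta_i$ with $i>j$. So $\xi_{J-1},\dots,\xi_0$, in that order, form a martingale difference sequence.

By \eqref{proj} and \eqref{energy} we have $\sum_j\xi_j^2\to1$ in mean square. By \eqref{proj} for a single weight, together with \eqref{gram},
$$ \sum_j\E\xi_j^4\le2\sum_j\E D(a_j)^2+2\sum_j\|d_j\|_2^4\ll\mathcal E(\chi)+\delta(w)\to0 . $$
Probability Result~\ref{p1} and \eqref{decomp} now give $\ell(Y_w(X))\stackrel{d}{\rightarrow}N(0,1)$. This is the Claim in the real case. In the non-real case it holds for every $\zeta$, and the Claim follows from the Cram\'er--Wold theorem.
\end{proof}

\subsection{Conclusion}
We prove the following more general statement. \emph{If $\|w\|_2=1$ and $\delta(w)\to0$, and $w$ is supported on $W=o(q^{1/4})$ consecutive residues, then $Y_w(X)\stackrel{d}{\rightarrow}G$.}

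Choose $J$ with $2^J\asymp(Wq^{1/4})^{1/2}$. Then $W=o(2^J)$ and $2^J=o(q^{1/4})$. Young's inequality gives
$$ \|w_J\|_2^2\le2^{-J}\|w\|_1^2\le2^{-J}W\to0 . $$
Each $a_j$ is supported on at most $W+2^J$ residues, so by Cauchy--Schwarz and \eqref{energy} we have $\sum_j\|a_j\|_1^2\le W+2^J$. We condition on the signs, and apply Number Theory Result~\ref{n1} to the whole family $(a_j)$ and to each $a_j$ separately. By \eqref{gram} this gives
$$ \mathcal E(\chi)\ll\delta(w)+\frac{(W+2^J)^2}{\sqrt q}\to0 , $$
and the statement follows from Claim~\ref{cl}.

To deduce Theorem~\ref{t1}, put $H_2'=H_2e^{-\sqrt L}=o(q^{1/4})$. By \eqref{l2}, the sum $\sum_{H_2'<h\le H_2}\chi(X+h)/\sqrt h$ has mean square $O(\sqrt L)=o(L)$, and may be ignored. What remains is $Y_v(X)$, with $v$ as in section~\ref{red} and $(A,A')=(H_1,H_2')$. Here $\|v\|_2^2\sim L$, and by \eqref{spread} the general statement applies to $v/\|v\|_2$.
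\qed

\section{Proof of Theorem \ref{t2}}
Let $w=v/\|v\|_2$ with $(A,A')=(H_1,H_2)$, so that $\|v\|_2^2\sim L$ and $\delta(w)\ll1/L$. This time choose $J$ with $2^J\ge q^2$. For $k\ne0$, summing a geometric series gives $|\widehat{w_J}(k)|\le q2^{-J}|\widehat w(k)|$. Hence
$$ \|w_J\|_2^2\le\delta(w)+q^{-2}\to0 . $$

The weights $a_j$ of section~\ref{mart} do not depend on $\chi$, and they satisfy $\widehat{a_j}(0)=0$. Conditioning on the signs, and using Number Theory Result~\ref{n2} and \eqref{gram}, we find
$$ \frac{1}{q-1}\sum_{\chi\text{ non-real}}\mathcal E(\chi)\ll\frac1L . $$
Let $\mathcal G_q$ consist of the non-real $\chi$ with $\mathcal E(\chi)\le L^{-1/2}$. Markov's inequality shows that $\mathcal G_q$ has the required size, and Claim~\ref{cl} applies to every choice of $\chi\in\mathcal G_q$.
\qed

\section{Proof of Theorem \ref{t3}}
Given $z\in\C$, let $V_n=\Re(S_{\chi,H}(X+n)-z)$ if $\chi$ is non-real, and let $V_n$ be this quantity divided by $\sqrt2$ if $\chi$ is real. The sequence $(V_n)$ is stationary, and $|S_{\chi,H}(X)-z|\le r$ implies $|V_0|\le r$. Taking $\zeta=1$ in the definition of $\ell$, we have
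$$ V_{(i+1)J}-V_{iJ}=\ell(Y_{u_i}(X)),\qquad u_i:=\frac{\mathbf 1_{(H+iJ,\,H+(i+1)J]}-\mathbf 1_{(iJ,\,(i+1)J]}}{\sqrt2}. $$
If $JK\le H\le q/2$, then $u_0,\dots,u_{K-1}$ have disjoint supports mod $q$. Moreover $\|u_i\|_2^2=J$, $\|u_i\|_1^2=2J^2$ and $\widehat{u_i}(0)=0$.

For part (a), \eqref{proj} and Number Theory Result~\ref{n1} show that the left side of \eqref{qv} is $\ll1/K+J^2/\sqrt q$. This is $\ll1/K$ when $JK\le B$, so Probability Result~\ref{p2} applies.

For part (b), let $\chi$ be a uniformly random non-real character, independent of $X$, and let $z=z(\chi)$ be arbitrary. The sequence $(V_n)$ is still stationary on this larger probability space. Number Theory Result~\ref{n2} gives \eqref{qv} whenever $JK\le H$. We apply Probability Result~\ref{p2} with $B=H$, and take the supremum over the choices of $z(\chi)$.
\qed

\section{Tools for Theorem \ref{t4}}
For $A\subseteq\Z/q\Z$ write $f_A=\prod_{n\in A}f(n)$ and $C_A(f)=\sum_{x\bmod q}f_{x+A}$. Our examples are random, and the next result reduces the Weil-like property to a bound on $\E C_A(f)$.

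We use Bonami's inequality in the following form~\cite[Theorems 9.21 and 9.22]{od}. For polynomials of degree at most $m$ in independent uniform signs, and any $1\le p<\infty$, the $L^p$ and $L^2$ norms are comparable, with constants depending only on $m$ and $p$.

\begin{prob}\label{p3}
Partition $\{1,\dots,q\}$ into at most $2q/H$ blocks, each of size at most $2H$. Let $f:\Z/q\Z\to\{\pm1\}$ be random, with independent restrictions to the blocks. Suppose that on each block the law of $f$ has a density of $L^2$ norm at most $q$, with respect to uniform measure. Then there are events of probability $1-o(1)$ on which, for each fixed $m\ge1$,
$$ \max_{|A|=m}|C_A(f)-\E C_A(f)|\le q^{1/2+o(1)} . $$
\end{prob}

\begin{proof}[Proof of Probability Result \ref{p3}]
Fix $A$ with $|A|=m$, and fix $p\ge2$. Revealing the blocks one at a time writes $C_A(f)-\E C_A(f)$ as a sum of martingale differences $\Delta_{\mathcal B}$. Given the earlier blocks, we have $\Delta_{\mathcal B}=P-\E P$, where
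$$ P=\sum_{x\,:\,(x+A)\cap\mathcal B\ne\emptyset}c_x\,f_{(x+A)\cap\mathcal B},\qquad|c_x|\le1 . $$
This sum has at most $2mH$ terms, and each monomial occurs for at most $m$ values of $x$. So under uniform measure $P$ has $L^2$ norm $\ll_m\sqrt H$, and hence $L^{2p}$ norm $\ll_{m,p}\sqrt H$.

By Cauchy--Schwarz, under the true law we have $\|\Delta_{\mathcal B}\|_{L^p}\ll_{m,p}q^{1/p}\sqrt H$. Burkholder's square function inequality~\cite{burk} and Minkowski's inequality then give
$$ \|C_A(f)-\E C_A(f)\|_{L^p}\ll_p\Bigl(\sum_{\mathcal B}\|\Delta_{\mathcal B}\|_{L^p}^2\Bigr)^{1/2}\ll_{m,p}q^{1/2+1/p}. $$
So the probability that some $A$ of size $m$ has a deviation exceeding $q^{1/2+\epsilon}$ is $\ll_{m,p}q^{m+1-p\epsilon}$. This tends to zero if $p$ is large enough. Finally, we apply this to all sizes up to a bound that grows sufficiently slowly with $q$, letting $\epsilon\to0$ sufficiently slowly as well.
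\end{proof}

\section{Proof of Theorem \ref{t4}}
\subsection{Part (a)}
Fix an integer $n\ge1/\alpha$. Let $e_j$ denote the $j$-th elementary symmetric polynomial on $\{\pm1\}^H$, and give this cube uniform measure. The $L^2$ distance from $e_n$ to the polynomials of degree less than $n$ is $\binom Hn^{1/2}$. By Bonami's inequality, the $L^1$ distance is $\gg_n\binom Hn^{1/2}$.

By duality there is a real function $g$ on the cube with $|g|\le1$, orthogonal to all polynomials of degree less than $n$, and with $\E(ge_n)\gg_n\binom Hn^{1/2}$. Averaging over permutations, we may suppose that $g$ is symmetric. Then $1+g$ is a probability density, under which a product of $j\ge1$ distinct coordinates has a mean $\beta_j$ depending only on $j$. We have
$$ \beta_j=0\quad(j<n),\qquad\beta_n\gg_n\binom Hn^{-1/2},\qquad|\beta_j|\le\binom Hj^{-1/2}, $$
the last by Bessel's inequality.

Split $\{1,\dots,q\}$ into $\lfloor q/H\rfloor$ intervals of length $H$ and a remainder. Choose $f$ independently on these blocks, with density $1+g$ on each full block and uniformly on the remainder. If $|A|=m\ge1$ then $|\E f_A|\ll_{m,n}H^{-n/2}\ll q^{-1/2}$, and so $\E C_A(f)\ll_{m,n}\sqrt q$. Thus any choice of $f$ in the events from Probability Result~\ref{p3} gives a Weil-like family.

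Now let $Z=S_{f,H}(X)/\sqrt H$, with both $f$ and $X$ random. The window $(X,X+H]$ meets at most three blocks, so $f$ has density at most $8$ there, and each moment of $Z$ is bounded. The recurrence $(j+1)e_{j+1}=e_1e_j-(H-j+1)e_{j-1}$ shows that
$$ H^{-n/2}e_n(f(X+1),\dots,f(X+H))=P_H(Z), $$
where the polynomial $P_H$ converges coefficientwise to $\mathrm{He}_n/n!$. Here $\mathrm{He}_n$ is the Hermite polynomial, which has mean zero under $N(0,1)$.

If $|A|=n$, then $\E f_A=\beta_n$ when $A$ lies inside a full block, and $\E f_A=0$ otherwise. With probability $1-o(1)$ some full block contains at least half of the window. Therefore $\E P_H(Z)\gg_n1$, and so no subsequence of the laws of $Z$ converges to $N(0,1)$.

The bounded Lipschitz distance from the law of $Z$ to $N(0,1)$ is thus bounded below for large $q$. By convexity, the same is true of the law of $Z$ given $f$, for a set of $f$ whose probability is bounded below. This set meets the event from Probability Result~\ref{p3}, and we take $f_q$ in the intersection.

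\subsection{Part (b)}
Let $H_0$ be the largest even integer not exceeding $q^{1/4}$, and let $N=\lfloor q/(2H_0)\rfloor$. Split $\{1,\dots,q\}$ into $2N$ consecutive intervals of length $H_0$, followed by a remainder. Choose $f$ independently on these blocks as follows.
\begin{itemize}
\item On each of the first $N$ blocks, $f$ is uniform subject to having sum zero.
\item On each of the next $N$ blocks we toss a fair sign $s$, and then take the values of $f$ to be independent with mean $s/\sqrt{H_0-1}$.
\item On the remainder, $f$ is uniform.
\end{itemize}
The first density is at most $H_0+1$, and the second has bounded $L^2$ norm, so Probability Result~\ref{p3} applies.

On a block of either of the first two kinds, a product of an odd number of distinct values has mean zero. A product of $2j$ distinct values has mean
$$ (-1)^j\binom{H_0/2}{j}\Big/\binom{H_0}{2j}\qquad\text{or}\qquad(H_0-1)^{-j} $$
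respectively. The first formula follows from the identity $\prod(1+tf(n))=(1-t^2)^{H_0/2}$ on a block with sum zero.

Hence $\E C_A(f)=0$ when $|A|$ is odd, and $\E C_A(f)\ll_{|A|}q/H_0^2\ll\sqrt q$ when $|A|\ge4$. When $|A|=2$, the two means are $-1/(H_0-1)$ and $1/(H_0-1)$, and each of the $2N$ blocks contains the same number of translates of $A$. So $\E C_A(f)=0$ in this case too, and the events from Probability Result~\ref{p3} again give a Weil-like family.

Finally, by Hoeffding's inequality and the bound on the density, the probability that a given initial segment of one of the first $N$ blocks has sum exceeding $\sqrt{H_0}\log q$ in modulus is at most $2(H_0+1)e^{-(\log q)^2/2}$. So with probability $1-o(1)$ this happens for no segment. These blocks have sum zero and cover $[1,q/3]$, whence $|\sum_{1\le n\le x}f(n)|\le q^{1/8}\log q$ for all $x\le q/3$. This proves part (b).
\qed

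\end{document}
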